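\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\begin{document}
\title[Ternary rings, quasimultipliers and matrix balls]
{Ternary rings, quasimultipliers and the matrix balls of an operator space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $mn\ge3$, we show that the open unit ball of the $m$ by $n$ matrices over an operator space is a bounded symmetric domain exactly when the space is $(m,n)$-isometric to a ternary ring of operators. This fails for $1$ by $2$ matrices, and we describe all the exceptions. With no symmetry assumed, we show that the completely symmetric part of an operator space $A$ consists of the elements $a$ with $Aa^*A\subset A$ in the injective envelope, and that no single matrix size suffices for this conclusion.
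\end{abstract}
\maketitle

\begin{center}
{\bf Introduction}
\end{center}

An operator space $A$ comes with a family of Banach spaces $M_{m,n}(A)$, and so with a family of bounded domains, their open unit balls $M_{m,n}(A)_0$. If $A$ is a {\it ternary ring of operators} (TRO), that is, a closed space of operators containing $xy^*z$ along with $x,y,z$, then all these domains are symmetric. Neal and Russo \cite{NR03} proved a converse. If $M_n(A)_0$ is a bounded symmetric domain for some $n\ge2$, then $A$ is $n$-isometric to a TRO, and if this holds for every $n$, then $A$ is completely isometric to a TRO. (An order-theoretic analogue for operator systems is due to Tiersma \cite{Tiersma}.) We extend this theorem in two directions.

The first concerns the shape of the matrices. The proof in \cite{NR03} needs two rows and two columns, and that paper ends by asking what follows from the symmetry of the row balls $M_{1,n}(A)_0$. Theorem~\ref{thm:global} settles every shape. When $mn\ge3$, the ball $M_{m,n}(A)_0$ is symmetric if and only if $A$ is $(m,n)$-isometric to a TRO. In particular one row of length three is enough. A row of length two is not: there is an operator space $A$ for which $M_{1,2}(A)_0$ is the exceptional domain of dimension $16$. We describe all operator spaces with $M_{1,2}(A)_0$ symmetric. They are assembled from three families, which parallel the three types of simple alternative pairs of Loos \cite{Loos75}.

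The second direction is to drop the hypothesis of symmetry. Every Banach space has a {\it symmetric part}, the subspace spanned by the points to which a biholomorphic automorphism of the ball can move the origin. In \cite{NR14}, Neal and Russo introduced a matricial version, the {\it completely symmetric part} $CS(A)$, and deduced from their earlier theorem that it is completely isometric to a TRO. They noted that it contains every $a\in A$ which is a {\it quasimultiplier} in the sense that $Aa^*A\subset A$ in the injective envelope (see \cite{KP}). They asked under what conditions it contains nothing else \cite[Problem 4]{NR14}. Theorem~\ref{thm:local} shows that no condition is needed. The complete isometry theorem of \cite{NR03} is the case $CS(A)=A$. As consequences we obtain the automorphisms of the stabilized ball of any operator space, and we remove one of the two hypotheses from the characterization of unital operator algebras in \cite{NR14}.

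Two earlier results are close to Theorem~\ref{thm:local}. Arazy and Solel \cite{AS} showed that the symmetric part of a unital operator algebra $A$ is $A\cap A^*$, which gives the theorem for such algebras. For subspaces of a finite dimensional matrix space, Helton, Klep, McCullough and Vol\v{c}i\v{c} \cite[Corollary 1.3]{HKMV} described the free bianalytic maps between the matrix balls by a condition of quasimultiplier type. Their maps are assumed to respect direct sums and similarities, and their proof rests on a free Nullstellensatz. Here $A$ is arbitrary and no compatibility between the levels is assumed.

It is natural to hope for a common generalization of the two theorems, in which the symmetric part of one space $M_n(A)$ consists of quasimultipliers of an $n$-isometric copy of $A$. Theorem~\ref{thm:example} shows that this is false for every $n$. The example is related in spirit to the work of Arazy \cite{Arazy} and Dixon \cite{Dixon} on Banach algebras which satisfy von Neumann's inequality.

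Several ideas are borrowed. Reading a ternary product from the entries of a matrix, and proving its associativity from the Jordan identity, is the method of \cite{NR03}. Products on a general operator space are extracted from $2$ by $2$ matrices in \cite{NR14} and, in metric form, by Blecher and Neal \cite{BN}. The passage from a norm on $M_n(X)$ to an operator space structure follows Lehner \cite{Lehner}.

The paper is arranged as follows. Section~\ref{sect:prel} collects the known results that we use. Section~\ref{sect:assoc} constructs the ternary product and proves that it is associative when $mn\ge3$, and section~\ref{sect:two} treats rows of length two. Section~\ref{sect:quasi} identifies the quadratic vector fields inside the injective envelope, and section~\ref{sect:example} builds the example. The main theorems and their corollaries are in section~\ref{sect:main}.

\section{Preliminaries}\label{sect:prel}

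Operator spaces are complex and complete; see \cite{ER,BL} for the general theory. We write $M_{m,n}(A)=A\otimes M_{m,n}$ and abbreviate $x\otimes e_{ij}$ to $x^{ij}$. A linear map $\phi$ on $A$ is an {\bf $(m,n)$-isometry} if $\phi\otimes\id$ is isometric on $M_{m,n}(A)$, and an {\bf $n$-isometry} if $m=n$. Every operator space lies in a TRO $I(A)$, its {\bf injective envelope}, with the property that a complete contraction on $I(A)$ which is completely isometric on $A$ is completely isometric \cite[4.2, 4.4]{BL}.

A {\bf JB*-triple} is a Banach space with a continuous product $\{xyz\}=D(x,y)z$, symmetric and bilinear in $x,z$ and conjugate linear in $y$, such that
\begin{equation}\label{eq:jordan}
\{ab\{xyz\}\}=\{\{abx\}yz\}-\{x\{bay\}z\}+\{xy\{abz\}\},
\end{equation}
and such that $D(x,x)$ is hermitian with nonnegative spectrum and norm $\|x\|^2$. One then has $\|\{xxx\}\|=\|x\|^3$. Closed subtriples and $\ell^\infty$-sums of JB*-triples are JB*-triples, and so is every TRO, with the product $(xy^*z+zy^*x)/2$. By Kaup \cite{Kaup83}, the open unit ball $Z_0$ of a Banach space $Z$ is a bounded symmetric domain if and only if $Z$ is a JB*-triple, and a linear bijection of JB*-triples is isometric if and only if it preserves the product.

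A holomorphic vector field on $Z_0$ is {\bf complete} if its flow exists in $Z_0$ for all real time. The values at $0$ of the complete fields form the {\bf symmetric part} $S(Z)$. For the following facts see \cite{BKU,Upmeier}, and \cite{Stacho} for (S3).

\begin{itemize}
\item[(S1)] $S(Z)$ is a closed complex subspace of $Z$ and a JB*-triple, and $S(Z)_0$ is the orbit of $0$ under the biholomorphic automorphisms of $Z_0$. For $a\in S(Z)$ there is a unique continuous $2$-homogeneous polynomial $q_a$ such that $a-q_a$ is complete, and $q_a$ is conjugate linear in $a$. The symmetric bilinear map associated with $q_a$ is written $\{xay\}$.
\item[(S2)] A surjective linear isometry $\psi$ between Banach spaces preserves symmetric parts, and $q_{\psi a}=\psi\circ q_a\circ\psi^{-1}$.
\item[(S3)] If $P$ is a contractive projection on $Z$ and $a\in S(Z)$, then $Pa\in S(PZ)$ and $q_{Pa}=P\circ q_a$ on $PZ$.
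\item[(S4)] If $Z$ is a closed space of Hilbert space operators, $a\in Z$, and $za^*z\in Z$ for all $z\in Z$, then $a\in S(Z)$ and $q_a(z)=za^*z$.
\end{itemize}

The last statement holds because $a-za^*z$ is complete on the ball of all operators and maps $Z$ into itself. As in \cite{NR14}, the {\bf completely symmetric part} of an operator space $A$ is
\[
CS(A)=\{a\in A: a^{11}\in S(\K\otimes A)\},
\]
where $\K$ denotes the compact operators on $\ell^2$ and the tensor product is the completed spatial one. We shall also need the standard fact that complete fields are tangent to the sphere (cf.\ \cite{Stacho}).

\begin{lem}\label{lem:tangent}
Let $a\in S(Z)$, $z\in Z$ and $f\in Z^*$, with $\|f\|=1$ and $f(z)=\|z\|$. Then $f(q_a(z))=\|z\|^2\,\overline{f(a)}$.
\end{lem}
\begin{proof}
We may take $\|z\|=1$. The integral curve $z(t)$ of $a-q_a$ through $z$ is a limit of integral curves in $Z_0$, so $\|z(t)\|\le1$ for small $|t|$. Hence $\re f(z(t))$ has a maximum at $t=0$, and $\re f(a-q_a(z))=0$. Now apply this to $ia$ as well.
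\end{proof}

\section{Associativity of the ternary product}\label{sect:assoc}

In this section $m\le n$, $n\ge2$, and $A$ is an operator space for which $M_{m,n}(A)$ is a JB*-triple.

\begin{lem}\label{lem:shape}
There is a unique product $[xyz]$ on $A$, linear in $x,z$ and conjugate linear in $y$, such that for all $\alpha,\beta,\gamma\in M_{m,n}$,
\begin{equation}\label{eq:shape}
2\{x\otimes\alpha,y\otimes\beta,z\otimes\gamma\}
=[xyz]\otimes\alpha\beta^*\gamma+[zyx]\otimes\gamma\beta^*\alpha .
\end{equation}
\end{lem}
\begin{proof}
Fix $x,y,z\in A$ and $\varphi\in A^*$, and put
\[
t(\alpha,\beta,\gamma)=(\varphi\otimes\id)\{x\otimes\alpha,y\otimes\beta,z\otimes\gamma\}.
\]
Multiplication on either side by a scalar unitary is an isometry, so it preserves the triple product. Therefore the operator $T$ on $M_{m,n}\otimes M_{m,n}$ defined by $\langle T(\alpha\otimes\gamma),\beta\otimes\delta\rangle=\tr(t(\alpha,\beta,\gamma)\delta^*)$ commutes with the diagonal action of $U(m)\times U(n)$. The commutant of $\{u\otimes u:u\in U(k)\}$ is spanned by the identity and the flip. Hence $t$ is a linear combination of
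\[
\alpha\beta^*\gamma,\qquad\gamma\beta^*\alpha,\qquad\tr(\alpha\beta^*)\gamma,\qquad\tr(\gamma\beta^*)\alpha .
\]
If $m=1$, the last two expressions repeat the first two. The coefficient of the first is then found by evaluating at $(e_{11},e_{11},e_{12})$, and \eqref{eq:shape} follows from the symmetry of the triple product.

If $m\ge2$, the coefficients of the first and third are found by evaluating at $(e_{11},e_{21},e_{22})$ and $(e_{11},e_{11},e_{22})$. We obtain \eqref{eq:shape} with additional terms
\[
\langle xyz\rangle\otimes\tr(\alpha\beta^*)\gamma+\langle zyx\rangle\otimes\tr(\gamma\beta^*)\alpha .
\]
This formula shows that $A\otimes e_{11}$, $A\otimes e_{22}$ and their sum are subtriples. The sum is isometrically the $\ell^\infty$-sum of the two, so its triple product is the coordinatewise one. Thus $\langle xyz\rangle^{22}=2\{x^{11}y^{11}z^{22}\}=0$.
\end{proof}

On matrix units, \eqref{eq:shape} reads
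\begin{equation}\label{eq:units}
2\{x^{ij}y^{kl}z^{pq}\}=\delta_{jl}\delta_{kp}[xyz]^{iq}+\delta_{ql}\delta_{ki}[zyx]^{pj}.
\end{equation}
In particular every upper left corner of $M_{m,n}(A)$ is a subtriple. So the product $[xyz]$ is determined by the norm of $M_{1,2}(A)$, and $\|[xxx]\|=\|x\|^3$.

\begin{lem}\label{lem:assoc}
If $mn\ge3$, then $[ab[xyz]]=[[abx]yz]$ for all $a,b,x,y,z\in A$.
\end{lem}
\begin{proof}
Either $n\ge3$ or $m=n=2$. If $n\ge3$, substitute $a^{11},b^{12},x^{12},y^{13},z^{13}$ in \eqref{eq:jordan}. By \eqref{eq:units} the last two terms vanish, and the others give $[[zyx]ba]=[zy[xba]]$. If $m=n=2$, substitute $a^{11},b^{21},x^{21},y^{22},z^{22}$. Now the first two terms on the right vanish, and we get $[ab[zyx]]=[[abz]yx]$.
\end{proof}

\begin{prop}\label{prop:tro}
If $mn\ge3$, there is a linear isometry $\phi$ of $A$ onto a TRO such that $\phi[xyz]=\phi(x)\phi(y)^*\phi(z)$.
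\end{prop}
\begin{proof}
Put $L(x,y)z=[xyz]$. By \eqref{eq:units}, $L(x,x)$ is the restriction of $2D(x^{11},x^{11})$ to the invariant subspace $A\otimes e_{12}$. The numerical range of a hermitian operator is the convex hull of its spectrum \cite{BD}, and numerical ranges decrease under restriction. Hence $L(x,x)$ has numerical range in $[0,\infty)$. Since $\|L(x,x)x\|=\|x\|^3$, we also have
\begin{equation}\label{eq:two}
\|x\|^2\le\|L(x,x)\|\le2\|x\|^2 .
\end{equation}

Let $\mathcal B\subset B(A)$ be the closed span of the identity and the operators $L(x,y)$. By Lemma~\ref{lem:assoc}, it is an algebra and $L(bx,y)=bL(x,y)$ for $b\in\mathcal B$. By polarization, a dense set of its elements has the form $h+ik$ with $h,k\in\mathcal B$ hermitian. Since $\|h\|,\|k\|\le\|h+ik\|$, all its elements have this form. By the Vidav--Palmer theorem \cite{BD}, $\mathcal B$ is a C*-algebra in the operator norm, with $(h+ik)^*=h-ik$. In this C*-algebra $L(x,x)\ge0$, and polarization gives $L(x,y)^*=L(y,x)$. Thus $L$ is a $\mathcal B$-valued inner product on the left module $A$.

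With $b=L(x,x)$ we have $L([xxx],[xxx])=L(bx,bx)=b^3$. Applying \eqref{eq:two} to the $k$-th iterated cube of $x$ gives
\[
\|L(x,x)\|^{3^k}\le2\|x\|^{2\cdot3^k}.
\]
Letting $k\to\infty$, we find $\|L(x,x)\|=\|x\|^2$. So $A$, in its given norm, is a Hilbert C*-module. It is therefore a corner of its linking C*-algebra \cite[8.1]{BL}, in which $xy^*z=L(x,y)z$.
\end{proof}

\section{Rows of length two}\label{sect:two}

\begin{defn}
A {\bf row triple} is a Banach space $B$ together with a JB*-triple norm on $M_{1,2}(B)$ which satisfies $\|(x,0)\|=\|x\|$ and is invariant under right multiplication by $U(2)$.
\end{defn}

The proof of Lemma~\ref{lem:shape} for $m=1$ used only this invariance, so every row triple has a product $[xyz]$ satisfying \eqref{eq:shape}. Let $V_j$ denote the irreducible representation of $SU(2)$ of dimension $j+1$. Then $M_{1,2}(B)$ is a multiple of $V_1$. Since $SU(2)$ spans $M_2$, every equivariant linear map between two such spaces has the form $\phi\otimes\id$.

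We recall the Cartan factors, and the Lie algebras of their groups of linear isometries \cite{Kaup97,Loos77}. Type 1 is $B(H,K)$, with the operators $z\mapsto hz+zk$, where $h,k$ are skew-adjoint and are determined up to a common scalar shift $(h+it,k-it)$. Types 2 and 3 are the antisymmetric and the symmetric operators on $H$, with $z\mapsto hz+zh^t$; we may take $\dim H\ge5$ and $\dim H\ge2$ respectively, and then $h$ is unique. Type 4, the spin factor, is a Hilbert space with a conjugation $\kappa$ and the norm
\[
2\|w\|^2=|w|^2+\big(|w|^4-|\langle w,\kappa w\rangle|^2\big)^{1/2}.
\]
Its Lie algebra is the sum of $i\R$ and the skew-adjoint operators commuting with $\kappa$. Type 5 has dimension $16$, and its Lie algebra is $i\R\oplus\mathfrak{so}(10)$, acting by a half-spin representation. Type 6 has dimension $27$.

The following row triples will be called {\bf basic}.
\begin{itemize}
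\item[(A)] $B(H,K)$, with its usual row norm.
\item[(B)] A nonzero Hilbert space $H$ with an antiunitary $J$ such that $J^2=-1$. The space $M_{1,2}(H)=H\oplus H$ is normed as the spin factor of the conjugation $\kappa(x,y)=(Jy,-Jx)$, which commutes with $SU(2)$.
\item[(C)] An $8$-dimensional space $\mathcal O$ with $M_{1,2}(\mathcal O)$ the factor of type 5. Here we use that a half-spin representation of $Spin(10)$ restricts to $\C^8\otimes\C^2$ on $Spin(7)\times Spin(3)$, and that $Spin(3)=SU(2)$.
\end{itemize}

\begin{lem}\label{lem:models}
Each basic row triple $B$ has an operator space structure which induces the given norm on $M_{1,2}(B)$.
\end{lem}
\begin{proof}
Only (B) and (C) need proof. In these cases $C=M_{1,2}(B)$ is a Cartan factor of rank two. It has an inner product, invariant under isometries, for which the minimal tripotents $e$ are unit vectors and $\|w\|=\max_e|\langle w,e\rangle|$. Moreover, $v$ is a multiple of a minimal tripotent exactly when $\{vCv\}\subset\C v$ (see \cite{Loos77}; for spin factors these facts follow from the formula for the norm). By invariance under $U(2)$, the inner product makes $C$ the orthogonal sum of two copies of a Hilbert space structure on $B$.

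Let $e$ be a minimal tripotent, $B_e$ the span of its two entries, and $p_e$ the orthogonal projection of $B$ onto $B_e$. For $g\in M_2$ and $w\in C$, \eqref{eq:shape} gives
\[
\{eg,w,eg\}=\{e,wg^*,e\}g\in\C\,eg .
\]
So every unit vector in $eM_2=M_{1,2}(B_e)$ is a minimal tripotent. For $w=(x,y)$ it follows that
\[
|\langle w,e\rangle|\le\big(|p_ex|^2+|p_ey|^2\big)^{1/2}\le\|w\| .
\]
Give each $B_e$ the row Hilbert space structure, and embed $B$ in the $\ell^\infty$-sum of the spaces $B_e$ by $x\mapsto(p_ex)_e$. The last display shows that this induces the given norm on $M_{1,2}(B)$.
\end{proof}

\begin{lem}\label{lem:factors}
If $B$ is a row triple and $C=M_{1,2}(B)$ is a Cartan factor, then $B$ is $(1,2)$-isometric to a basic row triple.
\end{lem}
\begin{proof}
We consider the homomorphism of $\mathfrak{su}(2)$ into the Lie algebra of the isometry group of $C$.

{\it Type 1.} Central extensions of $\mathfrak{su}(2)$ split, and $SU(2)$ is simply connected. So the action comes from unitary representations of $SU(2)$ on $H$ and $K$. If $V_j\subset H$ and $V_k\subset K$, then $C$ contains $V_k\otimes V_j^*$, and hence $V_{j+k}$. Thus $j+k=1$ for all such pairs. It follows that one of $H,K$ is a trivial representation and the other is a multiple of $V_1$. After a transposition we may assume that $K$ is trivial, and we are in case (A).

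{\it Types 2 and 3.} The action comes from a nontrivial unitary representation on $H$, so $V_j\subset H$ for some $j\ge1$. Then $C$ contains the nonzero space $\Lambda^2V_j$ or $S^2V_j$, on which $-1\in SU(2)$ acts trivially. This is impossible, since $-1$ acts on $C$ as $-\id$.

{\it Type 4.} As $\mathfrak{su}(2)$ equals its own commutator algebra, $SU(2)$ acts by unitaries commuting with $\kappa$. So $C$ is the orthogonal sum of two copies of a Hilbert space. Commutation with diagonal matrices gives $\kappa(x,0)=(0,-Jx)$ for a conjugate linear isometry $J$. Commutation with $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ then gives $\kappa(0,y)=(Jy,0)$. Finally $\kappa^2=1$ gives $J^2=-1$. This is case (B).

{\it Type 5.} Here $\mathfrak{su}(2)$ maps into $\mathfrak{so}(10)$. Let the integers $\pm a_1,\dots,\pm a_5$ be its weights on $\C^{10}$. The weights on $C$ are the sixteen numbers $\frac12(\pm a_1\pm\dots\pm a_5)$ with a fixed parity of minus signs, and each of them is $\pm1$. Adding their squares gives $\sum a_i^2=4$. So, up to order and signs, $(a_i)$ is $(2,0,0,0,0)$ or $(1,1,1,1,0)$. The second choice produces the weight $0$ on $C$. Hence $\R^{10}$ is the sum of the $3$-dimensional representation and seven trivial ones. Any two such homomorphisms are conjugate under $O(10)$, and also under $SO(10)$, because a reflection in a trivial summand commutes with the action. This is case (C).

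{\it Type 6} does not occur, since its dimension is odd.
\end{proof}

\section{The quadratic term in the injective envelope}\label{sect:quasi}

In this section $A$ is any operator space, and $a\in A$ satisfies $a^{11}\in S(M_n(A))$ for every $n$. By (S2), $a^{rr}\in S(M_n(A))$ for all $r\le n$. A bilinear map $\mu$ on $A\times A$ is extended to matrices of compatible sizes by $\mu(x,y)_{ij}=\sum_r\mu(x_{ir},y_{rj})$.

\begin{lem}\label{lem:mu}
There is a bilinear map $\mu:A\times A\to A$ with the following property. Let $w\in M_k(A)$, $x\in M_{k,l}(A)$, $y\in M_{l,k}(A)$, and let $\hat a=0_k\oplus(a\otimes1_l)$. Then, in $M_{k+l}(A)$,
\[
q_{\hat a}\left(\mat{w}{x}{y}{0}\right)=\mat{\mu(x,y)}{0}{0}{0}.
\]
\end{lem}
\begin{proof}
Fix $r$, and let $b,c\in A$ and $\zeta=\{b^{ij}a^{rr}c^{st}\}$. For diagonal unitaries $u=\mathrm{diag}(u_p)$ and $v=\mathrm{diag}(v_p)$, (S2) gives
\[
u\zeta v=(u_iu_s\bar u_r)(v_jv_t\bar v_r)\,\zeta .
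\]
The only characters of this action on $M_{k+l}(A)$ are the products $u_pv_q$. So $\zeta=0$ unless $r\in\{i,s\}$ and $r\in\{j,t\}$.

Suppose that neither $(i,j)$ nor $(s,t)$ is $(r,r)$. Then, up to order, only the products $\{b^{ir}a^{rr}c^{rt}\}$ with $i,t\ne r$ can be nonzero, and such a product is supported in the entry $(i,t)$. By (S3), that entry can be computed in the copy of $M_2(A)$ given by the rows $i,r$ and the columns $t,r$. It therefore equals $\mu(b,c)/2$, where $\mu$ is defined in $M_2(A)$ by $\mu(b,c)^{11}=2\{b^{12}a^{22}c^{21}\}$. The lemma follows on summing over $r=k+1,\dots,k+l$.
\end{proof}

\begin{prop}\label{prop:quasi}
In $I(A)$ we have $xa^*y=\mu(x,y)$ for all $x,y\in A$.
\end{prop}
\begin{proof}
Put $\Delta(x,y)=\mu(x,y)-xa^*y\in I(A)$, and let $N$ be the linear span of these elements. For matrices $w,x,y$ as in Lemma~\ref{lem:mu} and $t>0$, let
\[
z_t=\mat{w}{tx}{ty}{0}.
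\]
Choose a functional $f$ of norm one on $M_{k+l}(I(A))$ with $f(z_t)=\|z_t\|$. We apply Lemma~\ref{lem:tangent} twice, once in $M_{k+l}(A)$ and once in the TRO $M_{k+l}(I(A))$. This gives
\[
f(q_{\hat a}(z_t))=\|z_t\|^2\,\overline{f(\hat a)}=f(z_t\hat a^*z_t).
\]
By Lemma~\ref{lem:mu}, $q_{\hat a}(z_t)-z_t\hat a^*z_t=t^2(\Delta(x,y)\oplus0)$. Hence $f$ vanishes on $\Delta(x,y)\oplus0$, and so
\[
\|z_t\|\le\|z_t+(\Delta(x,y)\oplus0)\| .
\]
Letting $t\to0$, we obtain $\|w\|\le\|w+\Delta(x,y)\|$.

Since $l$ is arbitrary, every element of $M_k(N)$ has the form $\Delta(x,y)$. Thus the quotient map $I(A)\to I(A)/\overline N$ is completely isometric on $A$. It is therefore completely isometric on $I(A)$, which means that $N=0$.
\end{proof}

\section{A ball with M\"obius symmetry at a fixed level}\label{sect:example}

Fix $n\ge2$ and an integer $d>4^{6n}$, and let $E$ be $\C^d$ with the $\ell^{3/2}$ norm. Define
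\[
\beta(x,y)=4^{-n}d^{-1/3}\sum_{j,k=1}^de^{2\pi ijk/d}x_jy_k\qquad(x,y\in E).
\]
By the Riesz--Thorin theorem, $|\beta(x,y)|\le4^{-n}\|x\|\|y\|$. On the other hand, the matrix of $\beta$ has trace norm
\begin{equation}\label{eq:trace}
4^{-n}d^{7/6}>d .
\end{equation}
We shall realize $\beta$ as part of a complete quadratic vector field at level $n$. The difficulty is to keep the ball convex, and for this we need suitable norms on rows over $E$.

The inequality of Ball, Carlen and Lieb \cite{BCL} gives $2\|x\|^2+\|y\|^2\le\|x+y\|^2+\|x-y\|^2$ in $E$. Equivalently, $t\mapsto\|x+ty\|^2-\frac12t^2\|y\|^2$ is convex on $\R$. It follows that, if $c,s\ge0$ and $c^2+s^2=1$, then
\begin{equation}\label{eq:convex}
\|cb+sb'\|^2+\tfrac12\|cb'-sb\|^2\le\|b\|^2+\|b'\|^2\qquad(b,b'\in E).
\end{equation}
Indeed, this is trivial if $cs=0$. Otherwise take $x=cb+sb'$ and $y=cb'-sb$, and write $0$ as the convex combination of $-s/c$ and $c/s$ with weights $c^2$ and $s^2$.

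For a linear map $x$ from a finite dimensional Hilbert space into $E$, put
\[
\nu_r(x)=\sup\sum_j2^{1-j}\|x\xi_j\|^2,
\]
the supremum being taken over orthonormal sequences $\xi_1,\xi_2,\dots$ with at most $r$ terms. A row over $E$ with $k$ entries is regarded as a map $\C^k\to E$.

\begin{lem}\label{lem:nu}
Let $x,x'$ be rows over $E$.
\begin{itemize}
\item[(a)] $\nu_r([x,x'])\le\nu_r(x)+\nu_r(x')$.
\item[(b)] For a scalar matrix $\alpha$, $\nu_r(x\alpha)$ depends on $\alpha$ only through $\alpha\alpha^*$.
\item[(c)] If $x$ has fewer than $r$ entries and $b\in E$, then $\nu_r([x,b])\ge\nu_r(x)+2^{1-r}\|b\|^2$.
\end{itemize}
\end{lem}
\begin{proof}
We prove (a) for maps $x,x'$ on Hilbert spaces $H,H'$, by induction on $r$. It is trivial if $r=0$ or if one of the spaces is zero. Given an orthonormal sequence in $H\oplus H'$, write $\xi_1=(cu,su')$ with unit vectors $u,u'$ and $c,s\ge0$. Put $b=xu$ and $b'=x'u'$. The remaining $\xi_j$ lie in
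\[
\xi_1^\perp=u^\perp\oplus u'^\perp\oplus\C(-su,cu').
\]
By the inductive hypothesis, $\sum_j2^{1-j}\|[x,x']\xi_j\|^2$ is at most
\[
\|cb+sb'\|^2+\tfrac12\big(\nu_{r-1}(x|_{u^\perp})+\nu_{r-1}(x'|_{u'^\perp})+\|cb'-sb\|^2\big).
\]
By \eqref{eq:convex} this is at most
\[
\big(\|b\|^2+\tfrac12\nu_{r-1}(x|_{u^\perp})\big)+\big(\|b'\|^2+\tfrac12\nu_{r-1}(x'|_{u'^\perp})\big)\le\nu_r(x)+\nu_r(x').
\]

By (a), adjoining zero entries does not change $\nu_r$, and neither does right multiplication by a unitary. This gives (b). For (c), append the last basis vector to an orthonormal sequence in the domain of $x$.
\end{proof}

Let $\nu=\nu_{2n+1}$, and for a column $y$ put $\nu(y)=\nu(y^t)$. Let $k\le2n$. For $x\in M_{1,k}(E)$, $y\in M_{k,1}(E)$ and a positive matrix $T=[T_{ij}]\in M_2(M_k)$, define
\[
\Psi_{x,y}(T)=\nu(xT_{11}^{1/2})+\nu(T_{22}^{1/2}y)+2\re\beta(xT_{12},y).
\]

\begin{lem}\label{lem:monotone}
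If $0\le T\le T'$, then $\Psi_{x,y}(T)\le\Psi_{x,y}(T')$.
\end{lem}
\begin{proof}
We may assume that $T'-T=\binom st\binom st^*$ with $s,t\in\C^k$. By Lemma~\ref{lem:nu}(b) and (c), the difference of the two sides is at least
\[
4^{-n}\big(\|xs\|^2+\|t^*y\|^2\big)+2\re\beta(xs,t^*y)\ge0. \qedhere
\]
\end{proof}

Let $X=\C\oplus E\oplus E\oplus\C$, and write elements of $M_k(X)$ as $z=(w,x,y,v)$. For $\|v\|<1$ put $R=(1-v^*v)^{-1}$, $\tilde R=(1-vv^*)^{-1}$ and
\[
G_v=\mat{1}{-v^*}{-v}{1},\qquad\text{so that}\qquad G_v^{-1}=\mat{R}{Rv^*}{vR}{\tilde R}.
\]
For a scalar row $\eta$ and a scalar column $\xi$, put
\begin{align}\label{eq:F}
F_z(\eta,\xi)&=\Psi_{\eta x,y\xi}(G_v^{-1})+2\re\eta w\xi\\\nonumber
&=\nu(\eta xR^{1/2})+\nu(\tilde R^{1/2}y\xi)+2\re\eta\big(w+\beta(xRv^*,y)\big)\xi .
\end{align}
Let $D_k$ be the set of $z\in M_k(X)$ such that $\|v\|<1$ and $F_z(\eta,\xi)<|\eta|^2+|\xi|^2$ whenever $(\eta,\xi)\ne0$. This is modelled on the Schur complement criterion for a block operator $\left[\begin{smallmatrix}w&x\\y&v\end{smallmatrix}\right]$ to be a strict contraction.

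\begin{lem}\label{lem:ball}
There is an operator space structure on $X$ with $M_n(X)_0=D_n$. Each of the four summands of $X$ retains its norm.
\end{lem}
\begin{proof}
The set $D_n$ contains $0$, and it is open by compactness of the unit sphere in $(\eta,\xi)$. Since $G_v^{-1}\ge\frac12$, Lemma~\ref{lem:monotone} gives
\[
F_z(\eta,\xi)\ge\tfrac12\nu(\eta x)+\tfrac12\nu(y\xi)+2\re\eta w\xi,
\]
so $D_n$ is bounded. By Lemma~\ref{lem:nu}(a) and \eqref{eq:F}, $z\oplus z'\in D_{2n}$ for $z,z'\in D_n$.

Next let $z\in D_{2n}$, and let $\alpha\in M_{n,2n}$ and $\gamma\in M_{2n,n}$ be contractions. With $C=\gamma\oplus\alpha^*$ we have $C^*G_vC\le G_{\alpha v\gamma}$, and hence $CG_{\alpha v\gamma}^{-1}C^*\le G_v^{-1}$. By Lemma~\ref{lem:nu}(b), $\Psi_{x'\gamma,\alpha y'}(T)=\Psi_{x',y'}(CTC^*)$ for any row $x'$ and column $y'$ of length $2n$. So Lemma~\ref{lem:monotone} gives
\[
F_{\alpha z\gamma}(\eta,\xi)\le F_z(\eta\alpha,\gamma\xi),
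\]
and therefore $\alpha z\gamma\in D_n$.

We claim that, for $\alpha_i,\gamma_i\in M_n$,
\begin{equation}\label{eq:comb}
\sum_{i=1}^r\alpha_iz_i\gamma_i\in D_n\quad\text{if}\quad z_i\in D_n,\quad\sum\alpha_i\alpha_i^*\le1,\quad\sum\gamma_i^*\gamma_i\le1 .
\end{equation}
The case $r\le2$ has just been proved. By this case and polar decomposition, the sum of the first two terms is $\alpha z\gamma$, where $z\in D_n$, $\alpha=(\alpha_1\alpha_1^*+\alpha_2\alpha_2^*)^{1/2}$ and $\gamma=(\gamma_1^*\gamma_1+\gamma_2^*\gamma_2)^{1/2}$. The claim follows by induction.

For any $k$ and $z\in M_k(X)$, let $\|z\|_k$ be the infimum of $\|\alpha\|\|\gamma\|$ over all representations $z=\alpha(z_1\oplus\dots\oplus z_r)\gamma$ with $z_i\in D_n$. Clearly $\|\alpha z\gamma\|\le\|\alpha\|\|z\|\|\gamma\|$ and $\|z\oplus z'\|\le\max(\|z\|,\|z'\|)$, so these are seminorms satisfying Ruan's axioms \cite[2.3]{ER}. By \eqref{eq:comb} and openness, $D_n=\{z:\|z\|_n<1\}$. As $D_n$ is bounded, the seminorms are norms, and Ruan's theorem makes $X$ an operator space. The last assertion follows on evaluating \eqref{eq:F} at $b^{11}$, with $b$ in one of the summands.
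\end{proof}

\begin{lem}\label{lem:flow}
For every $\alpha\in M_n$, the vector field
\[
\dot w=-\beta(x\alpha^*,y),\qquad\dot x=-x\alpha^*v,\qquad\dot y=-v\alpha^*y,\qquad\dot v=\alpha-v\alpha^*v
\]
is complete on $D_n$.
\end{lem}
\begin{proof}
The last equation is complete on the ball of $M_n$. The others are then linear, so the solution exists for all time. We have $x(t)=x(0)g(t)$ and $y(t)=h(t)y(0)$, where $\dot g=-g\alpha^*v$ and $\dot h=-v\alpha^*h$. Direct differentiation gives
\[
\dot R=\alpha^*vR+Rv^*\alpha,\qquad\dot{\tilde R}=\tilde Rv\alpha^*+\alpha v^*\tilde R,
\]
and hence
\[
\frac d{dt}(gRg^*)=0,\qquad\frac d{dt}(h^*\tilde Rh)=0,\qquad\frac d{dt}(gRv^*h)=g\alpha^*h .
\]
By Lemma~\ref{lem:nu}(b), the first two terms in the second line of \eqref{eq:F} are constant along the flow. By the third identity, so is $w+\beta(xRv^*,y)$. Thus $F_z$ is constant along the flow.
\end{proof}

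\section{Main results}\label{sect:main}

\begin{thm}\label{thm:global}
Let $A$ be an operator space.
\begin{itemize}
\item[(a)] If $mn\ge3$, then $M_{m,n}(A)_0$ is a bounded symmetric domain if and only if $A$ is $(m,n)$-isometric to a TRO.
\item[(b)] $M_{1,2}(A)_0$ is a bounded symmetric domain if and only if $A$ is $(1,2)$-isometric to a closed subspace of an $\ell^\infty$-sum of basic row triples which is closed under the coordinatewise product $[xyz]$.
\item[(c)] The equivalence in {\rm(a)} fails whenever $mn\le2$.
\end{itemize}
\end{thm}
\begin{proof}
(a) If $T$ is a TRO, then so is $M_{m,n}(T)$, and its ball is symmetric. For the converse we may assume that $m\le n$, by passing to the opposite operator space. Let $\phi:A\to T$ be the map of Proposition~\ref{prop:tro}. By \eqref{eq:shape}, $\phi\otimes\id$ is a triple isomorphism of $M_{m,n}(A)$ onto $M_{m,n}(T)$. Hence it is an isometry.

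(b) If $B$ is a subspace of the stated kind, then by \eqref{eq:shape} $M_{1,2}(B)$ is a closed subtriple of an $\ell^\infty$-sum of JB*-triples.

Conversely, let $Z=M_{1,2}(A)$ be a JB*-triple. By the Gelfand--Naimark theorem of Friedman and Russo \cite{FR}, there are $M$-projections $P_\lambda$ on $Z^{**}$, whose ranges are Cartan factors, such that $z\mapsto(P_\lambda z)_\lambda$ is an isometric triple homomorphism of $Z$ into their $\ell^\infty$-sum. The group $U(2)$ acts isometrically and norm continuously on $Z^{**}=A^{**}\otimes\C^2$, so the conjugates of $P_\lambda$ form a connected set of $M$-projections. Any two $M$-projections commute \cite[I.1.10]{HWW}, and distinct commuting projections are at distance at least $1$. Hence $P_\lambda$ commutes with $U(2)$, and $P_\lambda=p_\lambda\otimes\id$. By Lemma~\ref{lem:factors}, the range of $p_\lambda$ is a basic row triple. The map $x\mapsto(p_\lambda x)_\lambda$ is a $(1,2)$-isometry, and by \eqref{eq:shape} it preserves $[xyz]$.

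(c) By Lemma~\ref{lem:models}, there are operator spaces $A$ for which $M_{1,2}(A)$ is the Cartan factor of type 5, or the spin factor of dimension $8$. Neither is isometric to a TRO, since a finite dimensional TRO is an $\ell^\infty$-sum of factors of type 1. The opposite spaces serve for $(2,1)$. For $(1,1)$, give either factor any operator space structure.
\end{proof}

The first corollary answers the question about rows raised in \cite{NR03}.

\begin{cor}\label{cor:rows}
The balls $M_{1,n}(A)_0$ are all symmetric if and only if there is a map of $A$ onto a TRO which is a $(1,n)$-isometry for every $n$.
\end{cor}
\begin{proof}
The product $[xyz]$ is determined by the norm of $M_{1,2}(A)$. So the same map $\phi$ serves for all $n\ge3$ in the proof of Theorem~\ref{thm:global}(a).
\end{proof}

Nothing more can be concluded, even if the column balls are symmetric as well. The minimal operator space over two-dimensional Hilbert space has the row norms of column Hilbert space and the column norms of row Hilbert space, but it is $2$-isometric to neither. We also note that for $m=1$ the proof used no operator space axiom beyond unitary invariance. Thus a Banach space $B$ is isometric to a TRO if and only if its norm extends to a $U(3)$-invariant JB*-triple norm on $B\otimes\C^3$.

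We turn to arbitrary operator spaces.

\begin{thm}\label{thm:local}
For an element $a$ of an operator space $A$, the following are equivalent.
\begin{itemize}
\item[(i)] $a\in CS(A)$.
\item[(ii)] $a^{11}\in S(M_n(A))$ for every $n$.
\item[(iii)] $Aa^*A\subset A$ in $I(A)$.
\item[(iv)] $j(A)j(a)^*j(A)\subset j(A)$ for some complete isometry $j:A\to B(H)$.
\end{itemize}
Moreover $S(\K\otimes A)=\K\otimes CS(A)$, and for $b$ in this space $q_b(z)=zb^*z$, the product being taken in $\K\otimes I(A)$.
\end{thm}
\begin{proof}
(i) implies (ii) by (S3), and (ii) implies (iii) by Proposition~\ref{prop:quasi}. Clearly (iii) implies (iv), and (iv) implies (i) by (S4).

Put $Z=\K\otimes A$. If $b\in\K\otimes CS(A)$, then $Zb^*Z\subset Z$ by (iii), so $b\in S(Z)$ and $q_b(z)=zb^*z$ by (S4). Conversely, by (S2), $S(Z)$ is invariant under multiplication on either side by unitaries on $\ell^2$, and hence by all bounded operators. So the entries of any $b\in S(Z)$ lie in $CS(A)$, and $b$ is the limit of its finite corners.
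\end{proof}

If all the balls $M_n(A)_0$ are symmetric, then (iii) holds for every $a$, and $A$ is a sub-TRO of $I(A)$. This is the complete isometry theorem of \cite{NR03}. We give two further consequences.

\begin{cor}\label{cor:aut}
The biholomorphic automorphisms of $(\K\otimes A)_0$ are the maps $g_b\circ\psi$, where $\psi$ is a surjective linear isometry, $b\in(\K\otimes CS(A))_0$, and
\[
g_b(z)=b+(1-bb^*)^{1/2}z(1+b^*z)^{-1}(1-b^*b)^{1/2}.
\]
\end{cor}
\begin{proof}
The map $g_b$ is an automorphism of the ball of the TRO $\K\otimes I(A)$, with inverse $g_{-b}$ \cite{Harris}. Expanding in power series and using Theorem~\ref{thm:local}(iii), we see that $g_{\pm b}$ preserve the ball of $\K\otimes A$. If $g$ is any automorphism of that ball, then $b=g(0)$ lies in $\K\otimes CS(A)$ by (S1) and Theorem~\ref{thm:local}. Now $g_{-b}\circ g$ fixes $0$, so it is linear by Cartan's theorem.
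\end{proof}

The next statement is \cite[Theorem 1.1]{NR14} without its second hypothesis, a norm inequality at every matrix level.

\begin{cor}\label{cor:alg}
An operator space $A\ne0$ is completely isometric to a unital operator algebra if and only if there is $v\in CS(A)$ with $\{xvv\}=x$ for all $x\in A$.
\end{cor}
\begin{proof}
The identity of a unital operator algebra has these properties, by (S4). Conversely, given $v$, Theorem~\ref{thm:local} and (S4) show that $Av^*A\subset A$ and $vv^*x+xv^*v=2x$ in $I(A)$. Taking $x=v$, we see that $v$ is a partial isometry. Multiplying on the left by $1-vv^*$ and taking norms, we get $vv^*x=x$, and then $xv^*v=x$. So $x\mapsto xv^*$ is a complete isometry onto an operator algebra with identity $vv^*$.
\end{proof}

At a fixed level, (S2) shows that $S(M_{m,n}(A))=M_{m,n}(B)$ for a closed subspace $B$ of $A$. If $mn\ge3$, then $B$ is $(m,n)$-isometric to a TRO, by (S1) and Theorem~\ref{thm:global}. Our last theorem shows that the elements of $B$ need not act as quasimultipliers, even if we may change all the norms except those of rows of length two.

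\begin{thm}\label{thm:example}
For every $n\ge2$ there are a finite dimensional operator space $X$ and an element $e\in X$ such that $e\otimes M_n\subset S(M_n(X))$, while no $(1,2)$-isometry $j:X\to B(H)$ satisfies $j(X)j(e)^*j(X)\subset j(X)$.
\end{thm}
\begin{proof}
Let $X$ be the space of Lemma~\ref{lem:ball}, and put $e=(0,0,0,1)$ and $p=(1,0,0,0)$. By Lemma~\ref{lem:flow}, $e\otimes M_n\subset S(M_n(X))$.

Suppose that $j$ exists. Take $x$ in the second summand of $X$ and $y$ in the third, and consider $q_{[e,0]}([x,y])$ in $M_{1,2}(X)$. By Lemma~\ref{lem:flow} and (S3), its second entry is $\beta(x,y)p$. By (S2) and (S4), it follows that
\[
j(x)j(e)^*j(y)=\beta(x,y)j(p).
\]
Let $x_r$ and $y_s$ run through the standard bases of the two copies of $E$. For unit vectors $\xi,\eta\in H$,
\[
\langle j(p)\xi,\eta\rangle\,\beta(x_r,y_s)=\langle j(e)^*j(y_s)\xi,\,j(x_r)^*\eta\rangle .
\]
All the vectors on the right have norm at most $1$. So the $d$ by $d$ matrix on the right is a product of two operators of Hilbert--Schmidt norm at most $\sqrt d$, and its trace norm is at most $d$. Since $\|j(p)\|=1$, the matrix of $\beta$ has trace norm at most $d$. This contradicts \eqref{eq:trace}.
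\end{proof}

\begin{rem}
In contrast with Corollary~\ref{cor:rows}, rows of all lengths do not suffice for Theorem~\ref{thm:local} either. The Thullen domains
\[
\{(v,w)\in\C^n\times\C^n:|v|^2+|w|^4<1\}
\]
are the row balls of an operator space structure on $\C^2$, since their closures are the intersections of one family of ellipsoids $s|v|^2+t|w|^2\le1$. The fields $(\alpha-\langle v,\alpha\rangle v,\,-\frac12\langle v,\alpha\rangle w)$ are complete on them. If the first basis vector $e_1$ were a quasimultiplier in a $(1,2)$-isometric representation, we would have $e_1e_1^*e_1=e_1$ and $e_1e_1^*e_2=e_2/2$, which is impossible.

One intermediate case is not settled here. Suppose that $a^{11}\in S(M_{m,n}(A))$ for a fixed $m\ge2$ and all $n$. We do not know whether $a$ must be a quasimultiplier in some representation which is an $(m,n)$-isometry for all $n$.
\end{rem}

\end{document}
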